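\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{qtn}[thm]{Question}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\OO}{O}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newcommand{\BR}{{\bf R}}
\newcommand{\BZ}{{\bf Z}}
\newcommand{\BC}{{\bf C}}
\newcommand{\Sph}{{\bf S}}
\newcommand{\T}{{\bf T}}

\title[Volume-preserving actions of $\Out(F_n)$]{Volume-preserving actions of $\Out(F_n)$ on closed manifolds}
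\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that $\Out(F_n)$ acts faithfully on a closed manifold by real-analytic diffeomorphisms preserving a volume form. For $n \geq 3$ the manifold can be taken simply connected of dimension $13n-9$; alternatively, the action can be taken weakly mixing. These actions come from a general theorem which removes the singularities of the orbit space of a compact group while keeping both a group action and an invariant volume. The tool is a variant of the blow-ups of Katok--Lewis and Fisher--Melnick that does not require the action to be linearizable.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Actions of $\Out(F_n)$}

Let $F_n$ be the free group of rank $n$ and $L$ a compact, connected Lie group. The group $\Aut(F_n)$ acts analytically on the closed manifold $\Hom(F_n,L) \cong L^n$, preserving Haar measure. When $L$ is the circle, this is the linear action of $\GL(n,\BZ)$ on $\T^n$. When $L$ is not abelian, inner automorphisms act nontrivially, and $\Out(F_n)$ acts only on the character variety $\Hom(F_n,L)/L$. For $L = \SU(2)$ and $n \geq 3$, the latter action is faithful by a 1975 theorem of Horowitz \cite{horowitz}, and Goldman proved that it is weakly mixing \cite{goldman}. Gelander established ergodicity for all $L$ \cite{gelander}; see \cite{lubotzky} for a survey.

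The character variety is singular along the reducible representations. These results therefore leave open whether $\Out(F_n)$ is a group of volume-preserving diffeomorphisms of any closed manifold. For $n=2$ it is, because $\Out(F_2) \cong \GL(2,\BZ)$. For $n \geq 3$ we know of no earlier example, in any dimension. We settle the problem for all $n$.

\smallskip

{\bf Theorem \ref{thm:out}.}
\emph{For every $n \geq 3$, the group $\Out(F_n)$ has faithful, real-analytic actions of each of the following kinds:}
\begin{enumerate}
\item \emph{an action preserving an analytic volume form on a closed, simply connected manifold of dimension $13n-9$;}
\item \emph{a weakly mixing action preserving an analytic volume form on a closed, connected manifold;}
\item \emph{an action on a closed, connected manifold of dimension $3n-3$.}
\end{enumerate}

\smallskip

The invariant volume is the main point. Orbit spaces of compact groups can be resolved by blowing up \cite{dk, albin.melrose}, much as in Kirwan's work on algebraic quotients \cite{kirwan}. Item (3) is a short step from this procedure and may be known to experts. However, each blow-up makes the invariant density vanish along a hypersurface.

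\subsection{Motivation from the Zimmer Program}

The generalized Zimmer Program, as formulated in Fisher's survey \cite{fisher.survey}, asks how finitely generated groups can act on compact manifolds. The volume-preserving case has been central from the beginning. Every subgroup of $\GL(N,\BR)$ has a faithful volume-preserving action, by translations on a compact quotient of a larger special linear group. On the other hand, Fisher--Silberman showed that many groups with strong fixed point properties have no nontrivial smooth volume-preserving action on any compact manifold \cite{fisher.silberman}.

The groups $\Out(F_n)$ are a basic test case. They are not linear for $n \geq 4$, by Formanek--Procesi \cite{formanek.procesi}, and they have property (T) for $n \geq 5$ \cite{kno, kkn}. Obstructions in low dimensions, such as those of Bridson--Vogtmann for actions on spheres \cite{bridson.vogtmann}, parallel the ones for $\SL(n,\BZ)$. Theorem \ref{thm:out} shows that there is no obstruction once the dimension reaches a linear function of $n$.

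Our method comes from the exotic actions of $\SL(n,\BZ)$. Katok--Lewis blew up the fixed point in $\T^n$ and recovered an invariant volume by changing the weight of the action normal to the exceptional divisor \cite{katok.lewis}. Fisher--Melnick recast this construction without coordinates \cite[Sec 3]{fisher.melnick}. In their description, the blow-up is induced from an action of a parabolic subgroup on a line, given by a character followed by a flow, and this fiber can be exchanged freely. Their new actions arise by taking other flows on one-dimensional fibers.

The weight chosen by Katok--Lewis gives a smooth action because $\SL(n,\BZ)$ acts linearly near the fixed point. The action of $\Aut(F_n)$ near the trivial representation is not linearizable, and with their weight it ceases to be differentiable (Remark \ref{rem:weight}). We instead use the freedom in the Fisher--Melnick description to change the \emph{dimension} of the fiber. For a blow-up in codimension $c$, the fiber $\BR^k$ with weight $\lambda$ carries a volume exactly when $k\lambda = c$. Katok--Lewis take $(k,\lambda) = (1,c)$. We take $(k,\lambda) = (2c,1/2)$, and with this weight every diffeomorphism preserving the center of the blow-up lifts smoothly. As manifolds, the resulting spaces are of a familiar kind, obtained by collapsing spheres over a boundary as in \cite{davis.januszkiewicz, lerman}.

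\subsection{Orbit spaces and singular varieties}

The construction uses nothing about the acting group, and it yields two general theorems.

\smallskip

{\bf Theorem \ref{thm:quotient}} (abridged){\bf .}
\emph{Let a compact Lie group $K$ act smoothly and faithfully on a closed, connected manifold $X$. Let $\Gamma$ be a group of volume-preserving diffeomorphisms of $X$ normalizing $K$. Then the group of homeomorphisms of $X/K$ induced by $\Gamma$ has a faithful, smooth, volume-preserving action on a closed, connected manifold. If the data are analytic, so is this action.}

\smallskip

{\bf Theorem \ref{thm:variety}.}
\emph{Let $V$ be an irreducible variety over $\BR$ of positive dimension, with $V(\BR)$ compact. Let $\omega$ be a rational form of top degree with $0 < \int_{V(\BR)} |\omega| < \infty$. Then any group of automorphisms of $V$ preserving $\omega$ up to sign has a faithful, analytic, volume-preserving action on a closed, connected manifold.}

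\subsection{Other dimensions and other groups}

We do not claim that the dimensions in Theorem \ref{thm:out} are optimal. The action in (1) is not ergodic, and the manifold in (2) has dimension quadratic in $n$.

\begin{qtn}
What is the least dimension of a closed manifold with a faithful, smooth, volume-preserving action of $\Out(F_n)$? Is there an ergodic one in dimension linear in $n$?
\end{qtn}

Outer automorphism groups of right-angled Artin groups interpolate between $\GL(n,\BZ)$ and $\Out(F_n)$. Their representation varieties are themselves singular in general, and we do not know whether they carry suitable invariant forms.

\begin{qtn}
Does $\Out(A)$ have a faithful, smooth, volume-preserving action on a closed manifold for every right-angled Artin group $A$?
\end{qtn}

\section{Blow-ups with higher-dimensional fibers}
\label{sec:blowups}

A \emph{volume} on a manifold is a smooth, positive density. A \emph{volume form} is a smooth, nowhere-vanishing form of top degree. Closed manifolds are not assumed connected unless we say so. All results of Sections \ref{sec:blowups} and \ref{sec:quotients} hold, with the same proofs, when ``smooth'' is read as ``real-analytic'' in both hypotheses and conclusions.

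\subsection{The linear model}
\label{subsec:linear}

This subsection explains the choice of parameters. Let $G = \SL(c,\BR)$, $c \geq 2$, and let $Q^0 < G$ be the stabilizer of the ray through $e_1 \in \BR^c$. Define $\nu : Q^0 \rightarrow \BR$ by $q e_1 = e^{\nu(q)} e_1$. As in \cite[Sec 3]{fisher.melnick}, a flow on a manifold $\Sigma$ gives, via $\nu$, an action of $Q^0$ on $\Sigma$, and then a $G$-space $G \times_{Q^0} \Sigma$.

Take $\Sigma = \BR^k$ with the flow $z \mapsto e^{\lambda t} z$, for a \emph{weight} $\lambda > 0$. The induced space is $\Sph^{c-1} \times \BR^k$, with the action
$$ g.(\theta,z) = \left( \frac{g\theta}{|g\theta|}, \ |g\theta|^{\lambda} z \right). $$
For $k=1$ this is the model for the two-sided blow-ups of \cite{katok.lewis, fisher.melnick}. The map
$$ (\theta,z) \mapsto \left( |z|^{1/\lambda} \theta, \ z/|z| \right) $$
identifies the set $\{z \neq 0\}$ with $(\BR^c \backslash \{0\}) \times \Sph^{k-1}$, where $G$ acts trivially on the second factor. The product of Lebesgue measure with the round measure pulls back to
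$$ \lambda^{-1} |z|^{c/\lambda - k} \, |d\theta \, dz|. $$
This extends to a volume precisely when $k\lambda = c$.

The lift of a nonlinear diffeomorphism of $(\BR^c,0)$ also involves the radius $r = |z|^{1/\lambda}$. For $\lambda = 1/2$ the radius is a polynomial in $z$. We fix this weight from now on.

\subsection{Blowing up a submanifold}

Let $X$ be a closed $m$-manifold and $Z \subset X$ a closed submanifold, all of whose components have the same codimension $c \geq 1$. Denote by $S(Z)$ the bundle of rays in the normal bundle of $Z$.

\begin{defn}
For $k \geq 1$, the \emph{$k$-blow-up} of $X$ along $Z$ is the set
$$ B_k(X,Z) = \left( (X \backslash Z) \times \Sph^{k-1} \right) \sqcup S(Z), $$
with its natural projection $p$ to $X$. A diffeomorphism $g$ of $X$ preserving $Z$ has a \emph{lift} $\hat{g}$, given by $(x,u) \mapsto (g(x),u)$ on the first piece and by the derivative of $g$ on $S(Z)$. The group $\OO(k)$ acts on the first piece through $\Sph^{k-1}$, and trivially on $S(Z)$.
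\end{defn}

Clearly $g \mapsto \hat{g}$ is a homomorphism, and the lifts commute with $\OO(k)$.

Call a chart $\varphi : \Omega \rightarrow X$ \emph{adapted} if $\Omega$ is open in $\BR^{m-c} \times \BR^c$, with coordinates $(y,v)$, and $\varphi^{-1}(Z) = \Omega \cap \{ v = 0 \}$. For such a chart put
$$ \hat{\Omega} = \{ (y,\theta,z) \in \BR^{m-c} \times \Sph^{c-1} \times \BR^k \ : \ (y,|z|^2\theta) \in \Omega \}. $$
For $z \neq 0$ let
$$ \hat{\varphi}(y,\theta,z) = \left( \varphi(y,|z|^2\theta), \ z/|z| \right), $$
and let $\hat{\varphi}(y,\theta,0)$ be the normal ray through $D_{(y,0)}\varphi(0,\theta)$. Then $\hat{\varphi}$ is a bijection from $\hat{\Omega}$ to $p^{-1}(\varphi(\Omega))$.

\begin{prop}
\label{prop:smooth}
The maps $\hat{\varphi}$ make $B_k(X,Z)$ a closed manifold of dimension $m+k-1$, with the following properties.
\begin{enumerate}
\item The projection $p$ is smooth, and $S(Z)$ is a closed submanifold of codimension $k$. Its complement has the product smooth structure.
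\item The action of $\OO(k)$ is smooth.
\item The lift of any diffeomorphism preserving $Z$ is a diffeomorphism. The lift of any smooth Lie group action preserving $Z$ is a smooth action.
\end{enumerate}
\end{prop}

\begin{proof}
Let $g = (f,h)$ be a diffeomorphism between open subsets of $\BR^{m-c} \times \BR^c$ such that $h(y,v) = 0$ if and only if $v=0$. The smooth function $(y,\theta,r) \mapsto h(y,r\theta)$ vanishes for $r=0$, so
$$ h(y,r\theta) = r H(y,\theta,r) $$
with $H$ smooth. For $r \neq 0$ we have $H \neq 0$ by assumption. For $r=0$ we have $H = D_v h(y,0)\theta$. This is nonzero as well, since $Dg$ is invertible and $D_y h(y,0) = 0$.

The point $(y,|z|^2\theta)$ is sent by $g$ to a point whose second coordinate has direction $H/|H|$ and length $|z|^2 |H|$. The lift leaves $z/|z|$ unchanged. It is therefore
\begin{equation}
\label{eqn:lift}
(y,\theta,z) \mapsto \left( f(y,|z|^2\theta), \ \frac{H}{|H|}, \ |H|^{1/2} z \right), \qquad H = H(y,\theta,|z|^2).
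\end{equation}
At $z=0$ the same formula gives the action of the derivative on normal rays. The map (\ref{eqn:lift}) is smooth, and its inverse is the lift of $g^{-1}$. If $g$ depends smoothly on parameters, then so does (\ref{eqn:lift}).

Applied to changes of adapted charts, this shows that the maps $\hat{\varphi}$ are smoothly compatible. Applied to diffeomorphisms of $X$ written in adapted charts, it proves (3). In these coordinates $p$ is $(y,\theta,z) \mapsto (y,|z|^2\theta)$, the set $S(Z)$ is $\{z=0\}$, and $\OO(k)$ acts linearly on $z$. This gives (1) and (2). Finally, each $\hat{\Omega}$ is Hausdorff and $\hat{\Omega} \rightarrow \Omega$ is proper, so $B_k(X,Z)$ is Hausdorff and compact.
\end{proof}

Given a density $\mu$ on $X$, let $\hat{\mu}$ be the density on $(X \backslash Z) \times \Sph^{k-1}$ which is the product of $\mu$ with the round volume $|du|$. It is invariant by $\OO(k)$, and by $\hat{g}$ whenever $g$ preserves $\mu$.

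\begin{prop}
\label{prop:volume}
If $\mu = a(y,v) \, |v|^e \, |dy \, dv|$ in an adapted chart, then
\begin{equation}
\label{eqn:volume}
\hat{\mu} = 2 \, a(y,|z|^2\theta) \, |z|^{2(c+e)-k} \, |dy \, d\theta \, dz|.
\end{equation}
In particular, if $\mu$ is a volume, then $\hat{\mu}$ extends to a volume on $B_{2c}(X,Z)$. If $X$ is oriented, then the product orientation also extends to $B_{2c}(X,Z)$.
\end{prop}

\begin{proof}
Write $v = r\theta$ and $z = su$, so that $r = s^2$. Then
$$ |v|^e \, |dv \, du| = r^{c+e-1} \, |dr \, d\theta \, du| = 2 s^{2(c+e)-1} \, |ds \, d\theta \, du|, $$
while $|dz| = s^{k-1} |ds \, du|$. This proves (\ref{eqn:volume}). For $e=0$ and $k=2c$ the power of $|z|$ disappears. The orientation extends because $S(Z)$ has codimension $2c \geq 2$.
\end{proof}

\begin{lemma}
\label{lem:stabilizers}
Let a compact Lie group $K$ act smoothly on $X$, preserving $Z$. The stabilizer of $(x,u) \in B_k(X,Z)$ is $K_x$. The stabilizer of a point of $S(Z)$ equals $K_x$ for some points $x \in X \backslash Z$ arbitrarily close to $Z$.
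\end{lemma}

\begin{proof}
The first claim is immediate from the definition. For the second, choose a $K$-invariant $C^\infty$ Riemannian metric on $X$. Represent the ray by a unit vector $w$ orthogonal to $Z$. The ray and $w$ have the same stabilizer. The normal exponential map is $K$-equivariant and is injective near the zero section. Hence this is also the stabilizer of $\exp(\epsilon w)$ for all small $\epsilon > 0$.
\end{proof}

\section{Quotients by compact groups}
\label{sec:quotients}

\subsection{Orbit types}

We recall some standard facts about a smooth action of a compact Lie group $K$ on a closed manifold $X$. They can be found, in both the smooth and analytic categories, in \cite[Ch 2]{dk}.

Define the \emph{size} of $x \in X$ to be the pair $(\dim K_x, |\pi_0(K_x)|)$, and order sizes lexicographically. By the slice theorem, the stabilizer of any point near $x$ is conjugate to a subgroup of $K_x$. It is conjugate to $K_x$ itself if the sizes agree, and otherwise the size is smaller. The slice theorem has the following consequences.
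\begin{itemize}
\item Only finitely many sizes occur.
\item The points of a given size form a submanifold, whose components may have different dimensions. For the maximal size this submanifold is closed.
\item If all points have the same size, then $X/K$ is a closed manifold and $X \rightarrow X/K$ is a smooth fiber bundle.
\end{itemize}
When $X$ is connected, the principal orbit theorem says that the set $X^*$ of points of minimal size is open and dense, and that $X^*/K$ is connected. The complement of $X^*$ is a union of countably many submanifolds of positive codimension, so it has measure zero.

\subsection{Removing the singularities}

\begin{thm}
\label{thm:quotient}
Let a compact Lie group $K$ act smoothly and faithfully on a closed, connected manifold $X$. Let $\Gamma$ be a group of diffeomorphisms of $X$ normalizing $K$ and preserving a volume $\mu$. Denote by $\bar{\Gamma}$ the group of homeomorphisms of $X/K$ induced by $\Gamma$, and by $\bar{\mu}$ the image of $\mu$ in $X/K$.

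Then $\bar{\Gamma}$ has a faithful, smooth action on a closed, connected manifold $M$, preserving a volume. Moreover, there are integers $c_1, \ldots, c_l \geq 1$ with the following properties.
\begin{enumerate}
\item An invariant, open, dense subset of $M$ of full measure is identified with
$$ X^*/K \times \Sph^{2c_1-1} \times \cdots \times \Sph^{2c_l-1}. $$
Here $\bar{\Gamma}$ acts only on the first factor, and the volume is the product of $\bar{\mu}$ with the round volumes.
\item The action of $C = \prod_i \OO(2c_i)$ on the spheres extends to a smooth action on $M$, commuting with $\bar{\Gamma}$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $s_0$ be the minimal size and $s$ the maximal size in $X$. Suppose $s > s_0$. The points of size $s$ form a closed submanifold $Y$. Its components have positive codimension, since the points of size $s_0$ are dense. Choose a codimension $c$ which occurs, and let $Z$ be the union of the components of $Y$ of codimension $c$. Every diffeomorphism normalizing $K$ preserves sizes, so it preserves $Z$.

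Let $X' = B_{2c}(X,Z)$. By Propositions \ref{prop:smooth} and \ref{prop:volume}, the actions of $K$ and $\Gamma$ lift to $X'$, and $\Gamma$ normalizes $K$ and preserves the volume $\hat{\mu}$. By Lemma \ref{lem:stabilizers}, no new sizes occur in $X'$, and points of size $s_0$ are still dense. As $Z$ is open and closed in $Y$, the points of $X \backslash Z$ close to $Z$ have size less than $s$. The same lemma then shows that the points of size $s$ in $X'$ form the set
$$ (Y \backslash Z) \times \Sph^{2c-1}. $$
One fewer codimension occurs among its components than among those of $Y$.

This step used only that the manifold is closed and that points of size $s_0$ are dense, so it can be repeated. After finitely many steps the size $s$ no longer occurs. After finitely many more we reach a closed manifold $\widetilde{X}$ in which every point has size $s_0$. Let $c_1, \ldots, c_l$ be the codimensions used. The group $\OO(2c_i)$ introduced at the $i$th step commutes with $K$. It therefore preserves all later centers of blow-up and lifts to $\widetilde{X}$. Thus $C$ acts on $\widetilde{X}$, commuting with $K$ and $\Gamma$.

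No center contains a point of size $s_0$. The preimage of $X^*$ in $\widetilde{X}$ is therefore
$$ X^* \times \Sph^{2c_1-1} \times \cdots \times \Sph^{2c_l-1}, $$
with the product volume, and with $K$ and $\Gamma$ acting only on the first factor. This set is open, dense, and of full measure, because by Proposition \ref{prop:smooth} (1) these properties pass to preimages under each blow-up.

Let $M = \widetilde{X}/K$. It is a closed manifold, on which $\Gamma$ and $C$ act smoothly. Integration along the compact fibers of $\widetilde{X} \rightarrow M$ gives a volume on $M$ invariant by both groups. The subset described in (1) is connected and dense, so $M$ is connected. An element of $\Gamma$ acts trivially on $M$ if and only if it acts trivially on this subset. That happens if and only if it acts trivially on $X^*/K$, or equivalently on $X/K$. The action on $M$ is thus a faithful action of $\bar{\Gamma}$.
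\end{proof}

\subsection{Ergodic actions}

The sphere coordinates in Theorem \ref{thm:quotient} are invariant functions. We remove them by twisting with a homogeneous action, as in the generalized affine actions of \cite[Sec 2]{fisher.survey}. Recall that the product of an ergodic action with a weakly mixing one is ergodic, and that weak mixing passes to products and to factors.

\begin{prop}
\label{prop:ergodic}
In Theorem \ref{thm:quotient}, assume that $\bar{\Gamma}$ has a homomorphism with unbounded image to some $\SL(d,\BR)$. If $\bar{\Gamma}$ is ergodic on $(X/K,\bar{\mu})$, then it has a faithful, smooth, volume-preserving, ergodic action on a closed, connected manifold $M'$. The same holds with ``weakly mixing'' in place of ``ergodic.''
\end{prop}

\begin{proof}
Let $C^0 = \prod_i \SO(2c_i)$. Embed $\SL(d,\BR) \times C^0$ by block-diagonal matrices in $H = \SL(N,\BR)$, where $N = d + 2\sum_i c_i$. By \cite{borel} there is a torsion-free, cocompact lattice $\Lambda < H$. The groups $\bar{\Gamma}$ and $C^0$ act on $H/\Lambda$ by commuting, volume-preserving translations. The stabilizers in $C^0$ are finite and torsion-free, so $C^0$ acts freely. The quotient by the diagonal action,
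$$ M' = (M \times H/\Lambda)/C^0, $$
is therefore a closed, connected manifold. The group $\bar{\Gamma}$ acts smoothly on it and preserves the image of the product volume.

The group $C^0$ is transitive on the product of the spheres, with stabilizer $C_1 = \prod_i \SO(2c_i-1)$. Hence an open subset of $M'$ of full measure is equivariantly identified with
$$ X^*/K \times (C_1 \backslash H/\Lambda), $$
carrying a product measure. In particular, the action on $M'$ is faithful.

By the Howe--Moore theorem \c\cite[Thm 2.2.20]{zimmer.book}, the matrix coefficients of $H$ on the functions of mean zero in $L^2(H/\Lambda)$ vanish at infinity. An unbounded subgroup of $H$ thus preserves no nonzero finite-dimensional space of such functions. So $\bar{\Gamma}$ is weakly mixing on $H/\Lambda$, and on its factor $C_1 \backslash H/\Lambda$. Both conclusions follow.
\end{proof}

\section{Constructions of actions of $\Out(F_n)$}

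Let $n \geq 3$ and $X = \Hom(F_n,\SU(2)) = \SU(2)^n$, with its Haar volume form. The group $K = \SO(3)$ acts faithfully on $X$ by conjugation. It commutes with the analytic action of $\Aut(F_n)$ given by $\phi.\rho = \rho \circ \phi^{-1}$. Let $\epsilon(\phi) = \pm 1$ be the determinant of $\phi$ on the abelianization $\BZ^n$.

\subsection{Preliminaries: the character variety}

We use two published theorems.

\begin{thm}[Horowitz \cite{horowitz}]
\label{thm:horowitz}
Let $n \geq 3$ and $\phi \in \Aut(F_n)$. If $\tr \rho(\phi(w)) = \tr \rho(w)$ for all $w \in F_n$ and all $\rho : F_n \rightarrow \SL(2,\BC)$, then $\phi$ is inner.
\end{thm}

\begin{thm}[Goldman \cite{goldman}]
\label{thm:goldman}
For $n \geq 3$, the action of $\Out(F_n)$ on $X/K$ is weakly mixing with respect to the image of Haar measure.
\end{thm}

\begin{lemma}
\label{lem:character}
Each $\phi \in \Aut(F_n)$ multiplies the Haar volume form of $X$ by $\epsilon(\phi)$. The group of homeomorphisms of $X/K$ induced by $\Aut(F_n)$ is $\Out(F_n)$.
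\end{lemma}

\begin{proof}
It suffices to check the first claim on Nielsen's generators. The map $(g_1,g_2,\ldots) \mapsto (g_1g_2,g_2,\ldots)$ preserves the form. Inverting a coordinate, or exchanging two coordinates, changes its sign, since $\SU(2)$ has odd dimension.

The inner automorphism given by $w$ conjugates $\rho$ by $\rho(w)^{-1}$, so it acts trivially on $X/K$. Conversely, suppose $\phi$ acts trivially on $X/K$. For each $w$, the polynomial identity $\tr \rho(\phi(w)) = \tr \rho(w)$ holds on $\SU(2)^n$, which is Zariski dense in $\SL(2,\BC)^n$. By Theorem \ref{thm:horowitz}, $\phi$ is inner.
\end{proof}

Theorem \ref{thm:quotient} now already gives a faithful, volume-preserving action of $\Out(F_n)$. To identify the manifold we list the orbit types. The centralizer of a noncentral element of $\SU(2)$ is the unique maximal torus containing it. There are therefore three possibilities for $\rho \in X$:
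\begin{itemize}
\item The image of $\rho$ is central, and $K_\rho = K$. These representations form a set $Z_1$ of $2^n$ points.
\item The image is abelian and not central, and $K_\rho \cong \SO(2)$. Each such $\rho$ lies in a unique maximal torus, so these representations form a submanifold of dimension $n+2$ and codimension $2n-2$.
\item The image is not abelian, and $K_\rho$ is trivial. These representations form $X^*$.
\end{itemize}

Fix $k_1,k_2 \geq 1$. Let $X_1 = B_{k_1}(X,Z_1)$, and let $Z_2 \subset X_1$ be the set of points with nontrivial stabilizer in $K$.

\begin{lemma}
\label{lem:two.steps}
The set $Z_2$ is a nonempty, closed, analytic submanifold of codimension $2n-2$, and $K$ acts freely on $X_2 = B_{k_2}(X_1,Z_2)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:stabilizers}, every stabilizer in $X_1$ is trivial or isomorphic to $\SO(2)$. Thus $Z_2$ is the set of points of maximal size, and it is a closed submanifold. Away from $S(Z_1)$ its codimension is $2n-2$, by the list above.

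At a point $\rho$ of $Z_1$, the exponential map of the group $\SU(2)^n$, translated by $\rho$, is a $K$-equivariant adapted chart. It identifies a neighborhood of $p^{-1}(\rho)$ with the product of the unit sphere of $\mathfrak{su}(2)^n$ and a ball in $\BR^{k_1}$, where $K$ acts trivially on the ball. A nonzero element of $\mathfrak{su}(2)^n$ has nontrivial stabilizer exactly when its entries are collinear. Such elements form a cone of dimension $n+2$, so here too the codimension is $2n-2$.

The last claim follows from Lemma \ref{lem:stabilizers}.
\end{proof}

\subsection{The three actions}

\begin{thm}
\label{thm:out}
For every $n \geq 3$, the group $\Out(F_n)$ has faithful, real-analytic actions of each of the following kinds:
\begin{enumerate}
\item an action preserving an analytic volume form on a closed, simply connected manifold of dimension $13n-9$;
\item a weakly mixing action preserving an analytic volume form on a closed, connected manifold;
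\item an action on a closed, connected manifold of dimension $3n-3$.
\end{enumerate}
\end{thm}

\begin{proof}
Since $\Aut(F_n)$ commutes with $K$, it preserves $Z_1$ and then $Z_2$. By Proposition \ref{prop:smooth} and Lemma \ref{lem:two.steps}, it acts analytically on the closed manifold $M = X_2/K$, and
$$ \dim M = 3n-3 + (k_1-1) + (k_2-1). $$
On the dense subset $X^*/K \times \Sph^{k_1-1} \times \Sph^{k_2-1}$ it acts only on the first factor. By Lemma \ref{lem:character}, the action on $M$ is a faithful action of $\Out(F_n)$.

For (3), take $k_1 = k_2 = 1$. The $1$-blow-up of a connected manifold along a nonempty submanifold $Z$ of codimension at least $2$ is connected. Indeed, the two copies of the complement of $Z$ are connected, and the closure of each contains $S(Z)$. Hence $M$ is connected, of dimension $3n-3$.

For (1), take $k_1 = 6n$ and $k_2 = 4n-4$, twice the codimensions of $Z_1$ and $Z_2$. Then $\dim M = 13n-9$, and $M$ is the manifold constructed in the proof of Theorem \ref{thm:quotient}. In particular it has an invariant analytic volume.

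We check that $M$ is simply connected. Removing a closed submanifold of codimension at least $3$ does not change the fundamental group, so $(X \backslash Z_1) \times \Sph^{k_1-1}$ is simply connected. Its complement in $X_1$ is a submanifold of codimension $k_1 \geq 3$, so $X_1$ is simply connected. As $2n-2 \geq 3$ and $k_2 \geq 3$, the same argument applies to $X_2$. Finally, $X_2 \rightarrow M$ is a bundle with connected fibers.

By Proposition \ref{prop:volume}, the product orientation extends to $X_2$. Since $K$ is connected and acts freely, this orients $M$. The volume on $M$ thus comes from an analytic volume form $\eta$, and $\phi^*\eta = \epsilon(\phi)\eta$ by Lemma \ref{lem:character}. Let $\sigma \in \OO(k_1)$ be a reflection. It acts on $M$ as an involution commuting with $\Out(F_n)$, and $\sigma^*\eta = -\eta$. Compose the action of $\phi$ with $\sigma$ whenever $\epsilon(\phi) = -1$. The new action preserves $\eta$. It induces the same action on $X^*/K$ as before, so it is faithful.

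For (2), return to the action on $M$ before the modification by $\sigma$. Let $A_\phi \in \GL(n,\BZ)$ be the abelianization of $\phi$. The homomorphism $\phi \mapsto \diag(A_\phi,\epsilon(\phi))$ has unbounded image in $\SL(n+1,\BR)$. Theorem \ref{thm:goldman} and Proposition \ref{prop:ergodic} give a faithful, analytic, volume-preserving, weakly mixing action on $M' = (M \times H/\Lambda)/C^0$. Because $H$ and $C^0$ are connected, $M'$ is oriented, and $\phi$ multiplies its volume form by $\epsilon(\phi)$.

The linear action on $\T^n$ also multiplies the volume form by $\epsilon(\phi)$. It is weakly mixing, since every nontrivial character has an infinite orbit. The diagonal action on $M' \times \T^n$ has all the properties in (2).
\end{proof}

\begin{rem}
\label{rem:weight}
We explain why the weight of Katok--Lewis cannot be used on $X$. The map $(g_1,g_2,\ldots) \mapsto (g_2g_1g_2^{-1},g_2,\ldots)$ is induced by an automorphism of $F_n$. In exponential coordinates at the trivial representation, it replaces $v_1$ by $\Ad(\exp v_2)v_1$. In polar coordinates it preserves $r$ and sends
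$$ \theta \mapsto \theta + r \left( [\theta_2,\theta_1],0,\ldots,0 \right) + O(r^2). $$
In the model of Section \ref{subsec:linear} we have $r = |z|^{1/\lambda}$, so the lift is not differentiable when $\lambda > 1$. Since a volume requires $k\lambda = 3n$, every model of this kind with a differentiable, volume-preserving action of $\Aut(F_n)$ has $k \geq 3n$.
\end{rem}

\section{Singular varieties and degenerate forms}

Formula (\ref{eqn:volume}) with $c=1$ repairs a density that vanishes to finite order along a hypersurface. We combine it with functorial resolution of singularities in characteristic zero, in the following form \cite[Ch 3]{kollar}.
\begin{itemize}
\item For any variety $V$ there is a projective birational morphism $V' \rightarrow V$, with $V'$ smooth, to which the automorphism group of $V$ lifts.
\item For any smooth variety $V$ and closed subset $D \subsetneq V$, there is a projective birational morphism $V' \rightarrow V$, with $V'$ smooth, which is an isomorphism over $V \backslash D$ and under which the preimage of $D$ is a divisor with simple normal crossings. The group of automorphisms preserving $D$ lifts to $V'$.
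\end{itemize}
Integrals over $V(\BR)$ are taken over the smooth real points.

\begin{thm}
\label{thm:variety}
Let $V$ be an irreducible variety over $\BR$ of positive dimension, with $V(\BR)$ compact. Let $\omega$ be a rational form of top degree with $0 < \int_{V(\BR)} |\omega| < \infty$. Then any group $\Gamma$ of automorphisms of $V$ preserving $\omega$ up to sign has a faithful, analytic, volume-preserving action on a closed, connected manifold.
\end{thm}

\begin{proof}
Apply the first resolution statement to $V$, and then the second to the support of the divisor of $\omega$. We may then assume that $V$ is smooth and that this divisor has simple normal crossings. Projective morphisms are proper on real points, so $X = V(\BR)$ is a closed analytic manifold. It is nonempty because the integral is positive. Hence it is Zariski dense in $V$, and $\Gamma$ acts faithfully on it.

Let $\Gamma_0 \leq \Gamma$ be the finite-index subgroup preserving each irreducible component of the divisor of $\omega$. Let $Z_1,\ldots,Z_l$ be the nonempty real loci of these components, and $e_1,\ldots,e_l \in \BZ$ the corresponding orders of $\omega$. Each point of $X$ has analytic coordinates $(x_i)$ in which the hypersurfaces through it are $Z_i = \{x_i = 0\}$, for $i$ in some set $I$, and
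\begin{equation}
\label{eqn:monomial}
|\omega| = a \prod_{i \in I} |x_i|^{e_i} \, |dx|,
\end{equation}
with $a$ analytic and positive. Finiteness of the integral forces $e_i \geq 0$.

Form $B_k(X,Z_1)$ with $k = 2e_1+2$. At a point of $Z_1$ the coordinates above are adapted, with $v = x_1$. The coordinates on the blow-up are the remaining $x_i$ together with $z$. The preimages of $Z_2,\ldots,Z_l$ are therefore again analytic hypersurfaces with normal crossings. By (\ref{eqn:volume}), the lifted density is again of the form (\ref{eqn:monomial}), now without the factor for $i=1$. Repeating with the preimages of $Z_2,\ldots,Z_l$ in turn, we obtain a closed analytic manifold $M_0$ with a $\Gamma_0$-invariant analytic volume. The action is faithful, since $M_0$ maps equivariantly onto $X$.

The induced space $\Gamma \times_{\Gamma_0} M_0$ is a closed manifold with a faithful, analytic, volume-preserving action of $\Gamma$. Let $M_1,\ldots,M_q$ be its connected components. The group $\Gamma$ acts on the connected manifold $M_1 \times \cdots \times M_q$: if $\gamma M_i = M_j$, the $j$th coordinate of $\gamma.(p_1,\ldots,p_q)$ is $\gamma p_i$. This action is analytic and preserves the product volume. It is faithful because each $M_i$ has positive dimension.
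\end{proof}

\end{document}
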